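\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}[section]
\newcommand\up[1]{\left\lceil#1\right\rceil}
\newcommand\down[1]{\left\lfloor#1\right\rfloor}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Equality in Steffen's edge coloring bound]{On ring graphs and the equality cases of Steffen's edge coloring bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steffen proved that a graph with maximum degree $\Delta$, multiplicity $\mu$ and girth $g$ has chromatic index at most $\Delta+\up{\mu/\down{g/2}}$. Chen, Fiujlaali, Johnsen-Yu and McDonald showed that, for $g\ge5$, a critical graph that attains this bound and needs at least $\Delta+2$ colors is a ring graph. They left $g=4$ open. For every $g\ge5$ we find the exact threshold on $\chi'-\Delta$ that forces a ring graph; it is about half of Steffen's term. We also find the exact threshold when only short odd cycles are forbidden. It follows that their theorem extends to $g=4$ precisely when $\mu\notin\{3,4,5,6,8,10,12\}$. Finally, we determine the maximum chromatic index of triangle-free graphs for all $\Delta$ and $\mu$, and we list all triples $(\Delta,\mu,g)$ for which Steffen's bound is attained. This completely answers two questions of Stiebitz, Scheide, Toft and Favrholdt.
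\end{abstract}

\subjclass[2010]{05C15, 05C35}
\keywords{Edge coloring, chromatic index, ring graphs, girth, triangle-free graphs}
\maketitle

\section{Introduction}

Graphs in this paper are finite and loopless, and parallel edges are allowed. We write $\chi'(G)$, $\Delta(G)$ and $\mu(G)$ for the chromatic index, the maximum degree and the maximum edge multiplicity of $G$. Cycles have length at least three, and the \emph{girth} $g(G)$ is the length of a shortest one. A \emph{ring graph} is a graph whose underlying simple graph is a cycle. A graph is \emph{critical} if all of its proper subgraphs have smaller chromatic index.

Vizing~\cite{Viz} and Gupta~\cite{Gup} proved that $\chi'(G)\le\Delta(G)+\mu(G)$. Fewer colors suffice in the absence of short cycles.

\begin{theorem}[Steffen~\cite{Ste}]\label{steffen}
Every graph $G$ of girth at least $g\ge3$ satisfies $\chi'(G)\le\Delta(G)+\up{\mu(G)/\down{g/2}}$.
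\end{theorem}

For $g\ge3$, $\mu\ge1$ and $\Delta\ge\max\{\mu,2\}$, let $st(\Delta,\mu,g)$ be the largest chromatic index of a graph with maximum degree $\Delta$, multiplicity $\mu$ and girth $g$. The book of Stiebitz, Scheide, Toft and Favrholdt~\cite[pp.~249--250]{SSTF} contains two questions on Theorem~\ref{steffen}.

\begin{question}\label{q1}
When does $st(\Delta,\mu,g)$ equal $\Delta+\up{\mu/\down{g/2}}$?
\end{question}

\begin{question}\label{q2}
For odd $g$ and $\mu\ge g\ge3$, can a graph of girth $g$ and multiplicity $\mu$ attain Steffen's bound while all of its ring subgraphs of order $g$ have smaller chromatic index?
\end{question}

For $g=3$, Question~\ref{q1} is the subject of a conjecture of Gupta. Its answer, and indeed the value of $st(\Delta,\mu,3)$, follows from the now proved Goldberg--Seymour conjecture; see \cite{SS,CJZ}. For Goldberg's bound in terms of the odd girth, the analogue of Question~\ref{q2} was studied in~\cite{CCHJ}. The work closest to ours is the following theorem.

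\begin{theorem}[Chen, Fiujlaali, Johnsen-Yu and McDonald~\cite{CFJM}]\label{cfjm}
Suppose that $g(G)\ge g\ge5$ and $\mu(G)>\down{g/2}$. If $\chi'(G)=\Delta(G)+\up{\mu(G)/\down{g/2}}$, then some ring subgraph of $G$ has chromatic index $\chi'(G)$.
\end{theorem}

The case $g=4$ is left open in~\cite{CFJM}. Our first result shows that ring graphs are forced well below Steffen's bound, and it locates the threshold exactly. Put
\[
b_5(\mu)=\up{\frac{\mu}{4}}\qquad\text{and}\qquad b_g(\mu)=\up{\frac{\mu-1}{g-1}}\quad\text{for }g\ge6 .
\]

\begin{theorem}\label{girth}
Let $g\ge5$, and let $G$ have girth at least $g$, maximum degree $\Delta$ and multiplicity $\mu$. If $\chi'(G)>\Delta+\max\{1,b_g(\mu)\}$, then every critical subgraph of $G$ with chromatic index $\chi'(G)$ is a ring graph.

Conversely, whenever $b_g(\mu)\ge2$, there is a graph of girth $g$ and multiplicity $\mu$ that has $\chi'=\Delta+b_g(\mu)$ and contains no ring graph with this chromatic index.
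\end{theorem}

This contains Theorem~\ref{cfjm}. Indeed, let $k=\down{g/2}$ and $t=\up{\mu/k}-1\ge1$. Then $\mu\le k(t+1)\le(g-1)t+1$, and $\mu\le4t$ if $g=5$. Hence $b_g(\mu)\le t$.

Our second result places no restriction on even cycles. Let $B_{k,\mu}$ be obtained from $C_{2k+1}$ by replacing each vertex with three independent vertices, and joining any two vertices of consecutive triples by $\mu$ edges.

\begin{theorem}\label{odd}
Let $k\ge2$, and let $G$ have maximum degree $\Delta$, multiplicity $\mu\ge1$ and no odd cycle of length less than $2k+1$. Then $\chi'(G)\le\Delta+\up{\mu/k}$. Moreover, if
\[
\chi'(G)>\Delta+\up{\frac{3\mu}{3k+1}},
\]
then every critical subgraph of $G$ with chromatic index $\chi'(G)$ is a ring graph of order $2k+1$.

Conversely, $B_{k,\mu}$ has $\chi'=\Delta+\up{3\mu/(3k+1)}$ and contains no ring graph with this chromatic index.
\end{theorem}

Write $\mu=kt+r+1$ with $0\le r<k$. The inequality $\up{3\mu/(3k+1)}<\up{\mu/k}$ is equivalent to $t\ge3r+3$, and it holds for all $\mu>3k^2$. Taking $k=2$ settles the open case.

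\begin{corollary}\label{cor4}
Fix $\mu\ge3$. Theorem~\ref{cfjm} holds for $g=4$ and graphs of multiplicity $\mu$ if and only if $\mu\notin\{3,4,5,6,8,10,12\}$.
\end{corollary}

For girth four we go further and compute $st$ itself. Write
\[
\Delta=2s\mu+j,\qquad\text{with integers } s\ge0 \text{ and } 1\le j\le2\mu .
\]
Call a pair $(\nu,D)$ \emph{admissible} if $\nu$ is odd and the pair is given by a row of the following table whose conditions hold.
\[
\begin{array}{c|l|l|l}
\text{row}&\nu&D&\text{conditions}\\ \hline
1&5s+5&0&s\text{ even}\\
2&5s+6&0&s\text{ odd}\\
3&5s+4&\max\{0,(s+2)j-2\mu\}&j\le\mu\\
4&5s+i&(s+2-i)j&j\le\mu,\ i\in\{2,3,4\},\ s\ge i-1\\
5&5s+1&(3s-1)j&j\le\mu,\ s\ge2\\
6&5s&5sj&j\le\mu\\
7&7&7j-6\mu&j>\mu,\ s=1
\end{array}
\]

\begin{theorem}\label{four}
For all $\mu\ge1$ and $\Delta\ge\max\{\mu,2\}$,
\[
st(\Delta,\mu,4)=\Delta+1+\max\left\{\down{\frac{\Delta-2-D}{\nu-1}}:\ (\nu,D)\text{ admissible}\right\}.
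\]
No triangle-free graph with maximum degree $\Delta$ and multiplicity $\mu$ has larger chromatic index.
\end{theorem}

We can now answer both questions. Part (2) below is the known case $g=3$, included for completeness.

\begin{theorem}\label{triples}
Let $g\ge3$, $\mu\ge1$ and $\Delta\ge\max\{\mu,2\}$. Put $k=\down{g/2}$ and $t=\up{\mu/k}-1$. Then $st(\Delta,\mu,g)=\Delta+\up{\mu/k}$ if and only if one of the following holds.
\begin{enumerate}
\item $\mu\le k$.
\item $g=3$ and $2pt+2\le\Delta\le2p\mu$ for some integer $p\ge1$.
\item $g=4$ and $2\down{5p/2}t+2\le\Delta\le2p\mu$ for some integer $p\ge1$.
\item $g=4$ and $(\Delta,\mu)$ is one of the eleven pairs
\begin{gather*}
(31,3),\quad(9,4),\ (10,4),\ (11,4),\quad(37,6),\ (38,6),\ (49,6),\ (61,6),\\
(177,8),\ (209,8),\ (241,8).
\end{gather*}
\item $g\ge5$ and $2kt+2\le\Delta\le2\mu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corq2}
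For $g=2k+1\ge5$ and $\mu\ge g$, the answer to Question~\ref{q2} is positive if and only if $\up{\mu/(k+1)}=\up{\mu/k}$.
\end{corollary}

For $g=3$ the answer is always positive~\cite{CFJM}. By Corollary~\ref{corq2} it is always negative for $g=5$, but it is positive for $(g,\mu)=(7,9)$. This is consistent with Theorem~\ref{cfjm}, which does not prescribe the order of the ring graph. For $g\ge5$, we do not determine $st(\Delta,\mu,g)$ when it lies below Steffen's bound.

Section~\ref{pre} collects our tools. Theorems~\ref{girth}, \ref{odd} and~\ref{four} are proved in Sections~\ref{secgirth}, \ref{secodd} and~\ref{secfour}, respectively. Section~\ref{secq} contains the proofs of Theorem~\ref{triples} and Corollary~\ref{corq2}.

We write $|G|$ for the order of $G$, $\underline G$ for its underlying simple graph, and $\delta(G)$ for its minimum degree. The graph $\mu F$ is obtained from a simple graph $F$ by giving every edge multiplicity $\mu$.

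\section{Preliminaries}\label{pre}

Our only deep tool from edge coloring is the Goldberg--Seymour theorem.

\begin{theorem}[\cite{CJZ,CHYZ}]\label{gs}
If $\chi'(G)\ge\Delta(G)+2$, then $G$ has a subgraph $F$ of odd order at least three with $\chi'(G)=\up{2|E(F)|/(|F|-1)}$.
\end{theorem}

Fix an integer $\Delta$, and let $G$ have odd order $n\ge3$ and maximum degree at most $\Delta$. The \emph{surplus} of $G$ is the even integer
\begin{equation}\label{surplus}
\rho=2|E(G)|-(n-1)\Delta=\Delta-\sum_{v\in V(G)}(\Delta-d_G(v)).
\end{equation}
A matching has at most $(n-1)/2$ edges, so for every integer $t$,
\begin{equation}\label{lower}
\rho>(n-1)t\quad\Longrightarrow\quad\chi'(G)\ge\Delta+t+1 .
\end{equation}
The next lemma is a variant of \cite[Lemma~2.2]{CFJM}.

\begin{lemma}\label{crit}
Let $G$ be a critical graph of order $n$, with maximum degree at most $\Delta$ and multiplicity at most $\mu$. Suppose that $\chi'(G)\ge\Delta+t+1$ for an integer $t\ge1$. Then the following hold.
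\begin{enumerate}
\item $n$ is odd, and $\underline G$ is $2$-connected and not bipartite.
\item $(n-1)t+2\le\rho\le d_G(v)\le\min\{\Delta,\mu\,d_{\underline G}(v)\}$ for every vertex $v$.
\item If two vertices have degree $\rho$, then $G$ is $\rho$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgraph $F$ in Theorem~\ref{gs} has $\chi'(F)=\chi'(G)$, so $F=G$. Thus $n$ is odd and $\rho>(n-1)t$. Both sides are even, so $\rho\ge(n-1)t+2$. By~\eqref{surplus}, $\rho\le d_G(v)$, with equality only if all other vertices have degree $\Delta$. This gives (2) and (3).

By K\"onig's theorem, $G$ is not bipartite. If $\underline G$ were not $2$-connected, we could color each block of $G$ with $\chi'(G)-1\ge\Delta$ colors and permute colors to obtain a coloring of $G$.
\end{proof}

Suppose that a graph has girth at least $g$, multiplicity at most $\mu$ and maximum degree at most $\Delta$, where $\Delta\ge\max\{\mu,2\}$. Adding components $C_g$, $\mu K_2$ and $K_{1,\Delta}$ makes all three parameters exact. Hence every such graph gives a lower bound on $st(\Delta,\mu,g)$.

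We also need some facts about simple graphs. A \emph{blow-up} of $F$ replaces each vertex by a nonempty independent set, called a \emph{class}, and each edge by a complete bipartite graph. The \emph{Wagner graph} $M$ has vertex set $\mathbb Z_8$, and $\ell$ is adjacent to $\ell+3$, $\ell+4$ and $\ell+5$.

\begin{theorem}[Andr\'asfai, Erd\H os and S\'os~\cite{AES}]\label{aes}
Let $k\ge2$. A non-bipartite simple graph $H$ with no odd cycle shorter than $2k+1$ has $\delta(H)\le2|H|/(2k+1)$.
\end{theorem}

\begin{theorem}[Jin~\cite{Jin}; see also~\cite{CJK}]\label{jin}
A triangle-free simple graph $H$ with $\delta(H)>4|H|/11$ is homomorphic to $M$.
\end{theorem}

Consider a blow-up of $C_5$ or of $M$ on $n$ vertices. Let class $A_\ell$ have $a_\ell$ vertices, each of degree $d_\ell$. Expanding the degrees in terms of the class sizes gives
\begin{align}
\textstyle\sum_\ell d_\ell&=2n,& a_\ell&=d_{\ell-1}+d_\ell+d_{\ell+1}-n&&\text{for }C_5,\label{c5}\\
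\textstyle\sum_\ell d_\ell&=3n,& a_\ell&=d_{\ell-3}+d_\ell+d_{\ell+3}-n&&\text{for }M.\label{m8}
\end{align}

H\"aggkvist~\cite{Hag} proved that a triangle-free simple graph $H$ with $\delta(H)>3|H|/8$ is homomorphic to $C_5$. We need a version without a degree condition. The use of hexagons in its proof follows Messuti and Schacht~\cite{MS}.

\begin{lemma}\label{eight}
Let $H$ be a non-bipartite, edge-maximal triangle-free simple graph. Then $H$ is a blow-up of $C_5$, or there is a set $W$ of eight vertices such that every vertex of $H$ has at most three neighbors in $W$.
\end{lemma}

\begin{proof}
Suppose that there is no such $W$. By maximality, any two nonadjacent vertices have a common neighbor.

We first show that every $6$-cycle $u_0u_1\dots u_5$ has at least two of its three long diagonals. Suppose that $u_0u_3$ and $u_1u_4$ are missing, and let $U=\{u_0,\dots,u_5\}$. Choose a common neighbor $p$ of $u_0,u_3$ and a common neighbor $q$ of $u_1,u_4$. As $H$ is triangle-free, $p$ and $q$ are distinct and lie outside $U$. An independent set has at most three vertices in $U$, and at most two if it contains $p$ or $q$. So an independent $4$-subset of $U\cup\{p,q\}$ contains both $p$ and $q$, and must be $\{p,q,u_2,u_5\}$. Since $U\cup\{p,q\}$ cannot serve as $W$, some vertex $r$ is adjacent to all of $p,q,u_2,u_5$. By the same reasoning, an independent $4$-subset of $U\cup\{p,r\}$ contains both $p$ and $r$. These vertices are adjacent, so $U\cup\{p,r\}$ can serve as $W$, a contradiction.

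Since $H$ has diameter two, its shortest odd cycles have length five. Let $C=v_0v_1\dots v_4$ be any $5$-cycle. Suppose that $u$ has exactly one neighbor on $C$, say $v_0$. A common neighbor $y$ of $u$ and $v_2$ lies outside $C$. The $6$-cycle $uv_0v_4v_3v_2y$ misses the diagonals $uv_3$ and $v_0v_2$, a contradiction. Suppose next that $u$ has no neighbor on $C$. A common neighbor $y$ of $u$ and $v_0$ has two neighbors on $C$, say $v_0$ and $v_2$. Then $u$ has exactly one neighbor on the $5$-cycle $v_0yv_2v_3v_4$, which we have just excluded.

Thus the neighborhood on $C$ of each vertex is $\{v_{\ell-1},v_{\ell+1}\}$ for a unique $\ell$. Mapping the vertex to $v_\ell$ gives a homomorphism onto $C$. By maximality, $H$ is a blow-up of $C_5$.
\end{proof}

\section{The proof of Theorem~\ref{girth}}\label{secgirth}

Let $t=\max\{1,b_g(\mu)\}$, so that
\begin{equation}\label{mubound}
\mu\le(g-1)t+1,\qquad\text{and}\qquad\mu\le4t\ \text{ if }g=5 .
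\end{equation}
We replace $G$ by a critical subgraph with the same chromatic index, keeping $\Delta$ and $\mu$ as upper bounds. Let $H=\underline G$, $n=|G|$ and $d=\delta(H)$, and suppose that $H$ is not a cycle. By Lemma~\ref{crit}, $n$ is odd, $d\ge2$, and
\begin{equation}\label{key}
(n-1)t+2\le\rho\le d\mu .
\end{equation}
If $d=2$, then \eqref{mubound} and~\eqref{key} give $n\le2g-1$, with equality only if $g\ge6$ and $\rho=2\mu$. There are therefore three cases.

\subsection{$d\ge3$}
Moore's bound states that $n\ge\sum_{i=0}^{g-1}(d-1)^{\down{i/2}}$. Since $n$ is odd, $H$ has a vertex $v$ of degree at least four.

If $g=5$, then \eqref{key} gives $n\le4d-1$. Since $n\ge d^2+1$, we get $d=3$ and $n\le11$. But at least $13$ vertices are within distance two of $v$, a contradiction.

If $g\ge6$, then \eqref{key} gives $n-1\le d(g-1)+(d-2)/t$, so $n<dg$. Moore's sum is at least $dg$ when $g=6$ and $d\ge4$, and also when $g=7$ and $d=3$. Each further term is at least $d$. Hence $(d,g)=(3,6)$ and $n\le17$.

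For any neighbor $u$ of $v$, counting the vertices within distance two of $\{u,v\}$ gives
\[
n\ge2+3(d_H(u)-1)+3(d_H(v)-1)\ge17 .
\]
So $n=17$, and every neighbor of $v$ has degree three in $H$. Now $16t+2\le\rho\le3\mu\le15t+3$, which forces $\rho=3\mu$. By Lemma~\ref{crit}(2), each neighbor of $v$ has degree $3\mu$ in $G$, and all of its edges have multiplicity $\mu$. Thus $d_G(v)\ge4\mu$, contrary to Lemma~\ref{crit}(3).

\subsection{$d=2$ and $n\le2g-3$}
If $|E(H)|\ge n+2$, then an ear decomposition of $H$ yields a $2$-connected subgraph $H'$ with $|H'|+2$ edges. This subgraph has cycle rank three, so it is planar and has four faces. Hence $4g\le2(n+2)$, a contradiction. Thus $H$ consists of three internally disjoint paths between two vertices $y$ and $z$.

The lengths of the paths add up to the even number $n+1$. Since $H$ is not bipartite, two lengths are odd and one is even. If one path were a single edge, the two cycles through it would give $n+2\ge2g$. So both odd paths have length at least three.

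We now use a counting argument from \cite[Section~3.6]{CFJM}. Write $n=2m+1$. Take $y$, $z$ and alternate internal vertices of the three paths, so as to cover every edge of $H$ except one on each odd path. This uses $m-1$ vertices. Therefore $|E(G)|\le(m-1)\Delta+2\mu$, that is, $\rho\le4\mu-2\Delta$. Adding the lengths of the three cycles gives $4(m+1)\ge3g$, so $3m\ge2(g-1)$. As $\Delta\ge\rho$, we obtain
\[
4\mu\ge3\rho\ge6mt+6\ge4(g-1)t+6,
\]
contrary to~\eqref{mubound}.

\subsection{$d=2$ and $n=2g-1$}
Here $g\ge6$ and $\rho=2\mu$. At each vertex of degree two in $H$, both edges have multiplicity $\mu$. If there are two such vertices, then $G$ is $2\mu$-regular by Lemma~\ref{crit}(3). In any case, a vertex of degree at least three in $H$ has at most one neighbor of degree two.

The vertices of degree at least three thus induce a nonempty subgraph of $H$ with minimum degree at least two. Let $C$ be an induced cycle in this subgraph. Every vertex of $C$ has a neighbor outside $C$. Since $n-|C|\le g-1<|C|$, some vertex outside $C$ has two neighbors on $C$. This implies $|C|\ge2(g-2)\ge8$, so at most three vertices lie outside $C$. One of them has three neighbors on $C$, and then $|C|\ge3(g-2)>n$. This contradiction proves the first part of the theorem.

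\subsection{Sharpness}
Let $t=b_g(\mu)-1\ge1$ and $h=(g-1)t+1$.

For $g\ge6$, take $C_{2g-1}$ and a chord that divides it into paths of lengths $g-1$ and $g$. Give the chord multiplicity $1$ and the edges of the even path multiplicity $h$. Give the edges of the odd path multiplicities $h-1,h+1,\dots,h+1,h-1$.

For $g=5$, take a hexagon whose multiplicities alternate between $1$ and $h-1$. For each of its three pairs of opposite vertices, add a new vertex joined to both members by $h$ edges. The underlying graph is the Petersen graph minus a vertex.

In both cases the graph is $2h$-regular, and it has order $n=2g-1$, girth $g$ and multiplicity at most $\mu$. With $\Delta=2h$, its surplus is $(n-1)t+2$. So $\chi'\ge\Delta+t+1$ by~\eqref{lower}.

A ring subgraph that uses an edge of multiplicity one becomes bipartite when that edge is deleted, so its chromatic index is at most $\Delta+1$. The remaining edges form a single spanning ring graph, with surplus at most $(n-1)t$. By Lemma~\ref{crit}, its chromatic index is at most $\Delta+t$. Thus no ring subgraph needs $\Delta+t+1$ colors. Since $\mu\le2h$, we may add a component $\mu K_2$ to make the multiplicity exactly $\mu$. The first part of the theorem now gives $\chi'=\Delta+t+1$. \qed

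\section{The proof of Theorem~\ref{odd}}\label{secodd}

Let $t=\up{3\mu/(3k+1)}$, and suppose that $\chi'(G)\ge\Delta+t+1$. Take a critical subgraph with the same chromatic index. Let $n$ be its order, and let $d$ be the minimum degree of its underlying graph. By Lemma~\ref{crit}, $n$ is odd, $n\ge2k+1$, and $(n-1)t<d\mu$. Hence
\begin{equation}\label{oddkey}
n-1<\left(k+\tfrac13\right)d .
\end{equation}

Theorem~\ref{aes} gives $n\ge kd+d/2$. For $d\ge6$ this contradicts~\eqref{oddkey}. For $d=3,4,5$ it gives, as $n$ is odd, $n-1\ge3k+1$, $n-1\ge4k+2$ and $n-1\ge5k+2$, respectively. Each of these also contradicts~\eqref{oddkey}. Thus $d=2$, and \eqref{oddkey} yields $n=2k+1$. A shortest odd cycle is then spanning and chordless, so the subgraph is a ring graph.

If $\chi'(G)>\Delta+\up{\mu/k}$, then the above applies. Lemma~\ref{crit}(2), applied to the ring graph, gives $2k\up{\mu/k}+2\le2\mu$, which is false. This proves the upper bound.

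Finally, $B_{k,\mu}$ is $6\mu$-regular, has $6k+3$ vertices and has no odd cycle shorter than $2k+1$. By~\eqref{lower}, it has $\chi'\ge6\mu+\up{3\mu/(3k+1)}$. Its ring subgraphs have chromatic index at most $3\mu$, so equality holds by what we have just proved. \qed

\section{The proof of Theorem~\ref{four}}\label{secfour}

Let $\nu_0$ be the value of $\nu$ in row 1 or row 2, whichever applies. Thus $\nu_0=2\down{5(s+1)/2}+1$.

\subsection{The lower bound}
Let $(\nu,D)$ be admissible. We construct a triangle-free graph of order $\nu$, with maximum degree at most $\Delta$, multiplicity at most $\mu$ and at least $\down{(\nu\Delta-D)/2}$ edges. Its surplus is at least $2\down{(\Delta-D)/2}$, so the lower bound then follows from~\eqref{lower}.

We use classes $A_\ell$ of sizes $a_\ell$, for $\ell\in\mathbb Z_5$, and place $f_\ell$ edges between $A_\ell$ and $A_{\ell+1}$. (Nearly regular graphs of this shape also appear in~\cite{AEY}.) We require
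\begin{equation}\label{lp}
0\le f_\ell\le\mu a_\ell a_{\ell+1},\qquad f_{\ell-1}+f_\ell\le\Delta a_\ell .
\end{equation}
Take $(a_0,\dots,a_4)=(a,b,c,c,b)$ and $(f_0,\dots,f_4)=(p,q,r,q,p)$, with the following real values.
\[
\begin{array}{c|l|l|l|l}
\text{row}&(a,b,c)&p&q&r\\ \hline
1&(s+1,s+1,s+1)&a\Delta/2&a\Delta/2&a\Delta/2\\
2&(s,s+1,s+2)&a\Delta/2&c\Delta/2&c\Delta/2\\
3&(s,s+1,s+1)&a\Delta/2&\min\{(s+2)\Delta/2,\ \mu bc\}&c\Delta-q\\
4&(s+2-i,s,s+i-1)&\mu ab&b\Delta-p&c\Delta-q\\
5&(s-1,s,s+1)&\mu ab&\mu bc&c\Delta-q\\
6&(s,s,s)&\mu ab&\mu bc&\mu c^2\\
7&(1,1,2)&\mu ab&\mu bc&\mu c^2
\end{array}
\]
In rows 1--3, \eqref{lp} follows from $\Delta\le2(s+1)\mu$. In row 4, the condition $j\le\mu$ gives
\[
q=s(\mu(c-1)+j)\le\mu bc\quad\text{and}\quad r=\mu s(c+1)+(c-s)j\le\mu c(s+1)\le\mu c^2 .
\]
In row 5 we have $r=c(s\mu+j)\le\mu c^2$. Rows 6 and 7 are immediate. In every row $a+2b+2c=\nu$ and
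\[
\nu\Delta-2\sum_\ell f_\ell=(a\Delta-2p)+2(b\Delta-p-q)+2(c\Delta-q-r)=D .
\]

To get integers, choose a vertex of the polytope~\eqref{lp} that maximizes $\sum f_\ell$. If some $f_\ell$ equals $0$ or $\mu a_\ell a_{\ell+1}$, then the remaining system is that of a path. It is totally unimodular, so the vertex is integral. Otherwise $f_{\ell-1}+f_\ell=\Delta a_\ell$ for all $\ell$, so the $f_\ell$ are all integers or all halves of odd integers. In the latter case, round $f_0,f_2$ up and the others down. We obtain an integral solution with sum at least $\down{(\nu\Delta-D)/2}$.

Among all ways to place these edges with multiplicities at most $\mu$, choose one that minimizes the sum of the squares of the degrees. Suppose that $u,v$ lie in the same class and $d(u)\ge d(v)+2$. Some vertex $y$ has more edges to $u$ than to $v$, and replacing an edge $yu$ with an edge $yv$ lowers the sum. So degrees within a class differ by at most one. By~\eqref{lp}, they are all at most $\Delta$.

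\subsection{A weighted form of the upper bound}
Let $x=2s+\eps$, where $s\ge0$ is an integer and $0<\eps\le2$. Define admissible pairs for $x$ by putting $\mu=1$ and $j=\eps$ in the table of the introduction. Let $\Phi(x)$ be the maximum of $(x-D)/(\nu-1)$ over these pairs.

\begin{lemma}\label{weighted}
Let $H$ be a triangle-free simple graph of odd order $n\ge3$, with edge weights in $[0,1]$. Suppose that the total weight $w(v)$ at each vertex $v$ is at most $x$. Put $\sigma=\sum_v(x-w(v))$ and $\rho=x-\sigma$. Then $\rho\le(n-1)\Phi(x)$.
\end{lemma}

We first deduce the upper bound from the lemma. Let $t-1\ge0$ be the maximum in Theorem~\ref{four}. Then $(\nu-1)t+2>\Delta-D$ for every admissible pair. Suppose that a triangle-free graph with parameters $\Delta$ and $\mu$ has $\chi'\ge\Delta+t+1$. By Lemma~\ref{crit}, it has a subgraph of odd order $n$ whose surplus satisfies $(n-1)t+2\le\rho\le\Delta$. In particular $n<\nu_0$, so $n\le5s+4$.

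Consider an admissible pair. If $D>0$, then the table shows that $\Delta-D$ is even, so $(\nu-1)t\ge\Delta-D$. If $D=0$, then $\nu\ge5s+4\ge n$. In both cases
\[
\frac{\rho}{n-1}\ge t+\frac2{n-1}>\frac{\Delta-D}{\nu-1}.
\]
Dividing all multiplicities by $\mu$ gives a counterexample to Lemma~\ref{weighted} with $x=\Delta/\mu$.

It remains to prove the lemma. Suppose that $\rho>(n-1)\Phi(x)$. In particular,
\begin{equation}\label{beat}
\sigma<D\quad\text{for every admissible pair of the form }(n,D).
\end{equation}
By adding edges of weight zero, we may assume that $H$ is edge-maximal triangle-free. From now on, $d(v)$ denotes the unweighted degree in $H$. We have $0<\rho\le\min\{x,\delta(H)\}$, and so $n<\nu_0$. Since $\rho>0$, the total weight exceeds $(n-1)x/2$, so $H$ is not bipartite. Hence $5\le n\le5s+4$ and $s\ge1$.

We use the easy direction of Tutte's factor condition. For disjoint vertex sets $S$ and $T$, the edges between them have total weight at most $x|S|$. Bounding $\sum_{v\in T}w(v)$ accordingly gives
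\begin{equation}\label{ST}
\sigma\ge x(|T|-|S|)-\sum_{v\in T}d_{H-S}(v).
\end{equation}

\subsection{$s=1$}
If $n=5$, then $H=C_5$ and $\sigma\ge5\eps$. As $\rho>0$, we have $\eps<1$, and row 6 contradicts~\eqref{beat}.

If $n=7$, then Theorem~\ref{aes} gives a vertex $u$ of degree at most two. So $\sigma\ge\eps$, and row 4 excludes $\eps\le1$. By Mantel's theorem, $H-u$ has at most nine edges, with equality only for $K_{3,3}$. Equality would make $H$ bipartite. Hence $|E(H)|\le10$ and $\sigma\ge7x-20=7\eps-6$, so row 7 excludes $\eps>1$.

Let $n=9$. Row 4 (for $\eps\le1$) and row 2 (for $\eps>1$) give $\Phi(x)>1/4$, so $\rho>2$. It suffices to prove that $\sigma\ge3x-8=3\eps-2$. Indeed, this implies $2<\rho\le4-2\eps$, so $\eps<1$, and row 3 then contradicts~\eqref{beat}.

As $\delta(H)\ge3$ and $n$ is odd, some vertex has four neighbors. They form an independent set $T$. Suppose that $H-T$ has two disjoint edges. The ends of each of them send at most four edges to $T$ in total. So \eqref{ST}, with $S$ the one remaining vertex, gives $\sigma\ge3x-8$.

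Otherwise all edges of $H-T$ meet one vertex $y$, and $T'=V(H)\setminus(T\cup\{y\})$ is independent. The total weight is at most $4x+|N(y)\cap T'|$, so $\rho\le2|N(y)\cap T'|$. Thus $y$ has at least two neighbors in $T'$, and by symmetry at least two in $T$. Choose two from each set. Each of these four vertices has at most two neighbors other than $y$. Applying \eqref{ST} to them, with $S=\{y\}$, again gives $\sigma\ge3x-8$.

\subsection{$s\ge2$: reductions}
Write $n=5s+i$. Then $i\le4$ and $s+i$ is odd.

\begin{claim}\label{red}
We may assume that $\eps\le1$. In that case $\sigma<\frac25(\nu_0-n)$ and $\rho>(n-1)/3$.
\end{claim}

\begin{proof}
For $\eps\le1$ we have $x/(\nu_0-1)<2/5$. When $\eps=1$, the table shows that every admissible pair has $D\ge(\nu_0-\nu)/2$. Hence $\Phi(2s+1)=(2s+1)/(\nu_0-1)$. If $\eps>1$, multiply all weights by $(2s+1)/x$. This preserves the inequality $\rho/x>(n-1)/(\nu_0-1)$, so it gives a counterexample with $\eps=1$.

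Now let $\eps\le1$. The same inequality gives $\sigma<x(\nu_0-n)/(\nu_0-1)<\frac25(\nu_0-n)$. Finally, $\Phi(x)\ge1/3$. For $s=2$ and $s=3$ this follows from the admissible pairs $(13,\eps)$ and $(19,\eps)$. For $s\ge4$ it follows from $\nu_0-1\le6s$.
\end{proof}

Let $L$ be the number of vertices of degree $2s$, so that $\sigma\ge L\eps$. We distinguish the two outcomes of Lemma~\ref{eight}.

\subsection{$s\ge2$ and $H$ is a blow-up of $C_5$}
We use the notation of~\eqref{c5}.

\begin{claim}
$\delta(H)\ge2s$.
\end{claim}

\begin{proof}
Suppose that $d_0\le x-1$. Then $\sigma\ge a_0$. One vertex from each of $A_4,A_0,A_1$ shows that $d_4+d_0+d_1\ge3x-\sigma$. So \eqref{c5} gives $\sigma\ge3x-\sigma-n$, that is, $n\ge x+2\rho$. Since $\rho\le d_0\le x-1$, we get $n\ge3\rho+1$, contrary to Claim~\ref{red}.
\end{proof}

Put $e_\ell=d_\ell-2s\ge0$. By~\eqref{c5},
\[
\sum_\ell e_\ell=2i\qquad\text{and}\qquad a_\ell=s-i+e_{\ell-1}+e_\ell+e_{\ell+1}.
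\]
In particular $i\ge0$. If $i=0$, then $L=5s$. If $i=1$, then at most two classes have $e_\ell>0$, and each has at most $s+1$ vertices, so $L\ge3s-1$. Rows 6 and 5 contradict~\eqref{beat} in these cases. Thus $2\le i\le4$.

Suppose that $L>0$, say $e_0=0$. If $e_1$ and $e_4$ are both positive, then $L\ge a_0\ge s+2-i$. If exactly one of them is zero, then $L\ge a_0+1\ge s+2-i$. If both are zero, then $L\ge a_1+a_4=2s$. In each case row 4 contradicts~\eqref{beat}.

Hence all $e_\ell\ge1$, and $i\in\{3,4\}$. The five numbers $e_{\ell-1}+e_{\ell+1}$ add up to $4i>5(i-1)$, so we may assume that $e_4+e_1\ge i$. Then $1\le e_0\le i-2$. Put $f=i-2e_0$, so that $(i,f)$ is $(4,0)$, $(3,1)$ or $(4,2)$. We have $n-2d_0=s+f$ and
\[
a_2+a_3=2n-2d_0-d_1-d_4\le2s+f .
\]
Apply~\eqref{ST} with $S=A_1\cup A_4$ and $T=A_0\cup A_2\cup A_3$:
\[
\sigma\ge x(s+f)-2a_2a_3\ge x(s+f)-2\down{(2s+f)^2/4}.
\]
For $f=0,1,2$ the right side equals $s\eps$, $(s+1)\eps$ and $(s+2)\eps-2$, respectively. This contradicts~\eqref{beat}, by row 4 in the first two cases and by row 3 in the last.

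\subsection{$s\ge2$ and $H$ is not a blow-up of $C_5$}
Let $W$ be given by Lemma~\ref{eight}, so that $\sum_{v\in W}d(v)\le3n$. For every vertex $v$, the quantity $x-w(v)$ is at least $x-d(v)$. It is also at least $\eps(2s+1-d(v))$, because $\eps\le1$ and $w(v)\le x$. Summing over $W$ gives
\begin{equation}\label{W}
\sigma\ge s-3i+8\eps\qquad\text{and}\qquad\sigma\ge(s+8-3i)\eps .
\end{equation}

If $i\le0$, the first inequality contradicts $\sigma<\frac25(6-i)$; note that $s\ge3$ when $i=0$. If $i\in\{2,3\}$, the second gives $\sigma\ge(s+2-i)\eps$, which row 4 excludes.

If $i=1$, then $s$ is even and $\sigma<8/5$, so $s\in\{2,4\}$. For $s=2$ we have $\sigma\ge7\eps$. For $s=4$ we have $1+8\eps\le\sigma<8/5$, so $\eps<1/3$ and $\sigma\ge11\eps$. In both cases $\sigma\ge(3s-1)\eps$, which row 5 excludes.

Finally, let $i=4$. Then $s$ is odd and $\sigma<4/5$, so $\delta(H)\ge2s$. Since $\sum_{v\in W}(2s+1-d(v))\ge s-4$, we have $L\ge s-4$. By~\eqref{beat} and row 3,
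\begin{equation}\label{last}
L\eps\le\sigma<(s+2)\eps-2 .
\end{equation}
As $L\eps<4/5$, this gives $(s+2)\eps>L\eps+2>\frac72L\eps$. Hence $s-4\le L<\frac27(s+2)$. So either $s=3$, or $s=5$ and $L=1$.

Suppose that $s=5$ and $L=1$. Then $n=29$ and $\sum_{v\in W}d(v)\ge87=3n$, so every vertex has exactly three neighbors in $W$. In particular, $H[W]$ is a triangle-free cubic graph on eight vertices, that is, the cube or $M$. It is not the cube, since a common neighbor of two antipodal vertices would have only two neighbors in $W$. The independent triples of $M$ are the neighborhoods of its vertices, and two of them are disjoint exactly when the corresponding vertices are adjacent. So $H$ is homomorphic onto $M$, and by maximality it is a blow-up of $M$. By~\eqref{m8}, the class of the vertex of degree $10$ has at least $10+11+11-29=3$ vertices. This contradicts $L=1$.

Suppose that $s=3$. Then $n=19$ and $\rho>6$, so $\delta(H)\ge7$. By Theorem~\ref{jin}, $H$ is homomorphic to $M$. The graph $M$ minus a vertex is homomorphic to $C_5$, whereas $H$ is not. So $H$ is a blow-up of $M$. By~\eqref{m8}, one class $S$ has degree $8$, all other classes have degree $7$, and $|S|=3$. Let $T$ be the set of the eight neighbors of $S$. Each of them has four neighbors outside $S$, so \eqref{ST} gives $\sigma\ge5x-32=5\eps-2$. This contradicts~\eqref{last} and completes the proofs of Lemma~\ref{weighted} and Theorem~\ref{four}. \qed

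\section{The proofs of Theorem~\ref{triples} and Corollary~\ref{corq2}}\label{secq}

By Theorem~\ref{steffen}, we must decide when $st(\Delta,\mu,g)\ge\Delta+t+1$.

\subsection{$\mu\le k$}
Here $t=0$. By a theorem of Erd\H os and Sachs~\cite{ES}, there is a $\Delta$-regular simple graph of girth at least $g$. If its order is even, subdivide one edge. The resulting graph has odd order and positive surplus, so $\chi'\ge\Delta+1$. From now on we assume that $t\ge1$.

\subsection{$g=3$ or $g\ge5$}
Suppose that a graph attains the bound, and take a critical subgraph with the same chromatic index. By Lemma~\ref{crit}, it has odd order $2m+1$ and more than $m(\Delta+t)$ edges, and $\Delta\ge2mt+2$.

If $g=3$, then $t=\mu-1$ and there are at most $\mu m(2m+1)$ edges. Hence $\Delta\le2m\mu$, which is (2) with $p=m$. If $g\ge5$, then the subgraph is a ring graph by Theorem~\ref{girth}. So $m\ge k$, and there are at most $(2m+1)\mu$ edges. Thus $\Delta+t<2\mu+\mu/k\le2\mu+t+1$, which gives (5).

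Conversely, suppose that (2) or (5) holds, and take $\mu K_{2p+1}$ or $\mu C_{2k+1}$, respectively. This graph decomposes into Hamilton cycles. Keep $\down{\Delta/2}$ of them and, if $\Delta$ is odd, a maximum matching of one more. The surplus is $2\down{\Delta/2}$, so \eqref{lower} gives $\chi'\ge\Delta+t+1$.

\subsection{$g=4$}
Put $\lambda=2\mu-5t$. Since $\mu\le2t+2$, we have $\lambda\le4-t$. The values of $\lambda$ for $\mu=3,4,6,8$ are $1,3,2,1$, and $\lambda\le0$ for all other $\mu\ge3$. By Theorem~\ref{four}, the bound is attained if and only if some admissible pair $(5s+i,D)$ satisfies
\begin{equation}\label{test}
\lambda s+j-D\ge(i-1)t+2 .
\end{equation}
For rows 1 and 2 this is condition (3) with $p=s+1$, and if (3) holds for some $p$, then it holds for $p=s+1$. So assume that these rows fail. Then
\begin{equation}\label{gap}
\lambda s+j\le4t+1\ \text{ if $s$ is even},\qquad\lambda s+j\le5t+1\ \text{ if $s$ is odd}.
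\end{equation}

All other rows need $s\ge1$. The left side of~\eqref{test} is at most $\lambda-4\le-t$ in row 6 and at most $\lambda-6$ in row 7, so these rows always fail. Row 5 requires $\lambda s-(3s-2)j\ge2$, and hence $\lambda=3$. Row 4 requires
\begin{equation}\label{row4}
\lambda s-(s+1-i)j\ge(i-1)t+2,
\end{equation}
and hence $\lambda\ge2$. Row 3 requires that $s$ is odd and
\begin{equation}\label{row3}
\lambda s+j\ge3t+2,\qquad(s+1)(j-\lambda)\le2t-2 .
\end{equation}
We consider the possible values of $\lambda$.

If $\lambda\le0$, the two inequalities in~\eqref{row3} are incompatible, so the bound is not attained.

If $\lambda=1$ and $j\ge2$, then \eqref{row3} gives $3t+1\le s+j-1\le(s+1)(j-1)\le2t-2$, which is false. For $j=1$, \eqref{gap} and~\eqref{row3} say that $s$ is odd and $3t+1\le s\le5t$. This gives $\Delta=31$ for $\mu=3$, and $\Delta\in\{177,209,241\}$ for $\mu=8$.

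If $\lambda=2$, then $\mu=6$ and $t=2$. By~\eqref{gap}, $s\le5$, and $j=1$ when $s\in\{4,5\}$. Condition~\eqref{row4} holds exactly when $j=1$ and $s\ge i+1$, which gives $s\in\{3,4,5\}$. Condition~\eqref{row3} holds exactly for $(s,j)=(3,2)$ and $(5,1)$. Thus $\Delta\in\{37,38,49,61\}$.

If $\lambda=3$, then $\mu=4$ and $t=1$. By~\eqref{gap}, $s=1$ and $j\le3$, and \eqref{row4} holds with $i=2$. Thus $\Delta\in\{9,10,11\}$.

These are the eleven pairs in (4), and Theorem~\ref{triples} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{corq2}]
Let $t=\up{\mu/k}-1\ge1$, and suppose that $G$ is a graph as in Question~\ref{q2}. By Theorem~\ref{girth}, $G$ contains a critical ring graph with chromatic index $\Delta+t+1$. Its order is odd and different from $g$, so it is at least $2k+3$. Lemma~\ref{crit}(2) gives $(2k+2)t+2\le2\mu$, and therefore $\up{\mu/(k+1)}=t+1$.

Conversely, suppose that $\up{\mu/(k+1)}=t+1$. By~\eqref{lower}, the disjoint union of $\mu C_{g+2}$ and $C_g$ attains Steffen's bound. Its only ring subgraph of order $g$ is $C_g$, which has smaller chromatic index.
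\end{proof}

\end{document}
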